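# Efficient estimation of long-memory parameters in high-dimensional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recordings in neuroscience, geophysics and finance often consist of many correlated series with long memory. In fixed dimension, the multivariate Whittle estimator uses the correlations to improve the estimation of the memory parameters. We determine what remains of this gain when the number $p$ of Gaussian series is proportional to the number $m$ of frequencies, without sparsity. For $p<m$ we derive the limit law of the multivariate Whittle estimator, which can be arbitrarily worse than univariate estimation. We then construct an asymptotically normal estimator, valid for every ratio $p/m$, whose variance exceeds that of neither procedure. Finally, we compute the exact minimax risk over dense perturbations of a reference connectivity matrix. The new estimator attains it and the Whittle estimator does not. Nonstationary series and general phases are covered, and simultaneous tests of connectivity are obtained.

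## 1 Introduction

The memory parameter of a time series is the exponent of its spectral density at frequency zero. It is usually estimated from the $m$ lowest frequencies, or from the coarse scales of a wavelet transform, so that the short-range dynamics need not be modelled. The local Whittle estimator has asymptotic variance $1/(4m)$ (Robinson, 1995). A wavelet version was studied by Moulines, Roueff and Taqqu (2008).

For several series, the low-frequency coherence matrix $R$, or fractal connectivity, is a second parameter. Multivariate Whittle estimators were developed by Lobato (1999), Shimotsu (2007) and Robinson (2008) in the Fourier domain, and by Achard and Gannaz (2016) with wavelets. Gannaz (2023) proved the asymptotic normality of the wavelet estimator. For fixed dimension $p$ and unrestricted phases, the Fourier estimator has asymptotic covariance
$$\frac1{2m}\{I+P(R)\}^{-1},\qquad P(R)=\operatorname{Re}(R^{-1}\circ R^T),\tag{1}$$
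where $\circ$ is the entrywise product. Since $P(R)\succeq I$, joint estimation never loses in this setting.

Applications, however, involve many series. The recordings analysed by Achard and Gannaz have 274 channels, hence more than 37,000 covariance parameters. Baek, Düker and Pipiras (2023) estimate sparse connectivity matrices in high dimension, but they estimate the memory parameters one series at a time. Their Remark 2.2 explains that their bounds for the joint estimator would need $p$ much smaller than $m$. Abry, Didier, Orejola and Wendt (2024) study mixtures of independent fractional processes, in a dimension below the square root of the number of coefficients. Zhai, Kolar and Wu (2026) treat covariance and precision matrices rather than memory parameters. To our knowledge, neither a limit law nor an efficiency bound is available for joint estimation of the memory parameters when $p/m\to\gamma>0$.

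We obtain both, together with an efficient estimator.

- For $\gamma<1$, the covariance (1) of the Whittle estimator is replaced by a sandwich formula which diverges as $\gamma\to1$.
- For every $\gamma$ and every well-conditioned $R$, a corrected estimator is asymptotically normal. It is at least as precise as the univariate estimator, and as the multivariate one when $\gamma<1$.
- Around a reference matrix $R_0$, the minimax variances are the diagonal entries of $\{I+\Phi P(R_0)\}^{-1}/(2m)$. The constant $\Phi$ is an explicit function of $\gamma$ and of the spectrum of $R_0^{-1}R$. The corrected estimator attains the bound without knowing this spectrum.

Several tools are borrowed. The window is of the type introduced by Coifman and Meyer (1991). Wishart approximations of smoothed periodograms were obtained under short memory by Loubaton and Rosuel (2021). Choosing the weights of a one-step correction by a convex program follows Javanmard and Montanari (2014), and the penalty is that of Zou and Hastie (2005). The optimal score involves the shrinkage function of Ledoit and Péché (2011), and $\Phi$ is a rectangular form of Voiculescu's free Fisher information (see Benaych-Georges, 2009).

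Section 2 sets out the model and Section 3 defines the estimators. Section 4 states the main results, which Section 5 evaluates on an example. Section 6 concerns tests of connectivity. All proofs are in the appendices.

## 2 The high-dimensional long-memory framework

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{\max}$ for the largest modulus of an entry. The diagonal matrix with diagonal $x$ is $[x]$, and $\operatorname{dg}A$ is the vector of diagonal entries of $A$.

Fix an integer $M\ge1$ and constants $C_0>1$ and $\eta\in(0,1/4]$. We observe a $p$-variate real series $\mathbf X$ at times $1-M,\dots,N$. Its memory parameters are $d=(d_1,\dots,d_p)$, and $D=[d]$.

**(M1)** The differenced series $\Delta^M\mathbf X$ is centred, stationary and Gaussian, with spectral density
$$f(\lambda)=\frac{\lambda^{2M}}{2\pi}\,\lambda^{-D}\Sigma R(\lambda)\Sigma\lambda^{-D},\qquad 0<\lambda\le\pi .$$
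Here $|d_a|\le M$, $\Sigma$ is diagonal and positive, and $\|R(\lambda)\|\le C_0$.

**(M2)** There is a Hermitian matrix $R$, with unit diagonal and spectrum in $[C_0^{-1},C_0]$, such that $\|R(\lambda)-R\|\le C_0m^{-1/2-\eta}$ for $0<\lambda\le2\pi m/N$.

**(M3)** $N^\eta\le m\le N/4$ and $p/m\to\gamma\in(0,\infty)$.

These assumptions hold throughout. The quantities $d$, $\Sigma$ and $R(\cdot)$ are unknown and may depend on $N$. The power law is assumed only on the first $m$ frequencies, and efficiency refers to this class of processes.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(m^{-A})$ for every $A$. We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if $|\xi|\le m^c\zeta$ w.o.p. for every $c>0$. All such bounds are uniform over the indices and over the laws considered.

### 2.1 Examples of processes

Consider the fractionally integrated model with generalized spectral density
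$$\frac1{2\pi}(1-e^{-i\lambda})^{-D}\,\Omega(\lambda)\,(1-e^{i\lambda})^{-D}.$$
It gives $\Sigma R\Sigma=e^{-i\pi D/2}\Omega(0)e^{i\pi D/2}$, so $|R_{ab}|$ is the modulus of the long-run correlation. Suppose that $\Omega(\cdot)$ is bounded, that $\Omega(0)$ has a bounded inverse, and that $\|\Omega(\lambda)-\Omega(0)\|\le C\lambda^\beta$ with $\beta\le1$. Then (M2) holds, for some $\eta$, when $m=\lfloor N^\zeta\rfloor$ and $\zeta<2\beta/(2\beta+1)$. For $\beta=1$ this includes the usual bandwidth $N^{0.65}$.

The general phases of Kechagias and Pipiras (2015) are also allowed, as are polynomial trends of degree less than $M$.

## 3 Multivariate estimation

### 3.1 The windowed transform

Put $\varepsilon=1/\log m$ and $L=\lfloor N/(1+\varepsilon)\rfloor$. Let $\psi$ be a smooth function supported in $[0,1+\varepsilon]$ such that
$$\sum_{l\in\mathbb Z}\psi(x+l)^2=1,\qquad \|\psi^{(j)}\|_\infty\le C_j\varepsilon^{-j}.$$
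For instance, take $\sin\varphi(x/\varepsilon)$ for $x\le1$ and $\cos\varphi((x-1)/\varepsilon)$ for $x\ge1$, where $\varphi$ is a smooth step from $0$ to $\pi/2$ on $[0,1]$. With $\lambda_k=2\pi k/L$, define
$$W_k=\lambda_k^{-M}L^{-1/2}\sum_{t=1}^N\psi(t/L)\,\Delta^M\mathbf X(t)\,e^{-i\lambda_kt}.$$
Like wavelet filters, these filters have compact support and $M$ vanishing moments. Their frequency bands are much narrower.

Let $k_0=\lfloor\varepsilon m\rfloor$ and $k_1=\lfloor(1-2\varepsilon)m\rfloor$. The main frequencies are indexed by $\mathcal K=\{4k_0,\dots,k_1\}$. Let $n$ be their number and $\bar\lambda$ their geometric mean, and put
$$t_k=\log(\bar\lambda/\lambda_k),\qquad T=[(t_k)_{k\in\mathcal K}],\qquad\kappa=n^{-1}\operatorname{tr}T^2 .$$
Then $n/m\to1$, $\operatorname{tr}T=0$, $\|T\|=O(\log\log m)$ and $\kappa\to1$.

### 3.2 Approximation of the coefficients

**Proposition 1.** *For $k_0\le k\le k_1$ one can write $W_k=\lambda_k^{-D}\Sigma(Y_k+E_k)$. The $Y_k$ are independent circular complex Gaussian vectors with covariance $R$, and the matrix $E$ with columns $E_k$ satisfies $\|E\|\prec m^{-\eta}$.*

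The frequencies below $4k_0$ provide preliminary estimates. With sums over $k_0\le k<2k_0$, put
$$\tilde d_a=\frac12\log_2\frac{\sum_k|W_k(a)|^2}{\sum_k|W_{2k}(a)|^2},\qquad \tilde\sigma_a^2=\frac1{k_0}\sum_k\lambda_k^{2\tilde d_a}|W_k(a)|^2 .$$
The normalized data form the $p\times n$ matrix
$$\tilde Z_{ak}=n^{-1/2}\tilde\sigma_a^{-1}\lambda_k^{\tilde d_a}W_k(a),\qquad k\in\mathcal K .$$

### 3.3 Whittle estimation

The concentrated multivariate Whittle criterion is
$$\mathcal R(\delta)=\log\det\Big(\frac1n\sum_{k\in\mathcal K}\lambda_k^{[\delta]}W_kW_k^*\lambda_k^{[\delta]}\Big)-2\log\bar\lambda\sum_a\delta_a .$$
It equals $-\infty$ when $p>n$, and it need not be convex otherwise. For $\gamma<1$, let $\hat d^W$ minimize it over $\|\delta-\tilde d\|_\infty\le\varepsilon$. This estimator and the next are truncated to $[-M-1,M+1]^p$.

### 3.4 Corrected estimation

Fix a deterministic Hermitian reference matrix $R_0$, with unit diagonal and spectrum in $[C_1^{-1},C_1]$. It may be an atlas of connectivity, and the default is $R_0=I$. The validity of the estimator does not require $R_0$ to be close to $R$.

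For a $p\times n$ matrix $Z$, write $S=ZZ^*$, $S_1=ZTZ^*$ and $S_2=ZT^2Z^*$. For $Q\in\{I,R_0^{-1}\}$ and $k\ge0$, put
$$\Theta=(QS)^kQ,\qquad\dot\Theta=\Theta+\sum_{i=1}^k\frac{\operatorname{tr}\{(QS)^i\}}n\,(QS)^{k-i}Q,$$
$$\Psi_\Theta=\operatorname{Re}\operatorname{dg}(\Theta S_1),\qquad J_\Theta=\operatorname{Re}\{I\circ(\Theta S)+\dot\Theta\circ S^T\}.$$
These definitions extend linearly to $\Theta=\theta(QS)Q$ for real polynomials $\theta$. The vector $\Psi_\Theta$ is an estimating function, and the symmetric matrix $-\kappa J_\Theta$ measures its sensitivity to an error in $d$.

Let $K=\lfloor\log\log m\rfloor$. List the matrices $\Theta$ with $k\le K$ as $\Theta_0=I,\Theta_1,\dots,\Theta_{2K+1}$, and write $\Psi_j$ and $J_j$ accordingly. Fix a coordinate $a$. For $w=(w_1,\dots,w_{2K+1})$ with $w_j\in\mathbb R^p$, define
$$w_0=\tfrac12\Big(e_a-\sum_{j\ge1}J_jw_j\Big),\qquad B(w)=\tfrac12\sum_{j\ge0}\big([w_j]\Theta_j+\Theta_j[w_j]\big),\qquad v(w)=\operatorname{tr}\{(B(w)S)^2\}.$$
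Evaluate all these quantities at $Z=\tilde Z$, and solve the convex program
$$\hat w=\operatorname*{argmin}_w\ v(w)+\varepsilon(\|w\|_1+\|w\|^2).\tag{2}$$
The corrected estimator and its estimated variance are
$$\hat d_a=\tilde d_a+\kappa^{-1}\sum_{j\ge0}\hat w_j^T\Psi_j,\qquad\hat v_a=v(\hat w).$$

## 4 Main results

### 4.1 Convergence for arbitrary connectivity

**Theorem 2.** *Let $\gamma<1$ and*
$$\Gamma(R)=\frac12\{I+P(R)\}^{-1}\Big\{I+\frac{P(R)}{1-\gamma}\Big\}\{I+P(R)\}^{-1}.$$
*Then*
$$\frac mp\,\mathbb E\|\hat d^W-d\|^2=\frac1p\operatorname{tr}\Gamma(R)+o(1).$$
*Moreover, $\sqrt{m/\Gamma_{aa}(R)}\,(\hat d_a^W-d_a)$ converges in law to $\mathcal N(0,1)$, uniformly over a deterministic set of $p-o(p)$ coordinates.*

**Theorem 3.** *For every $\gamma\in(0,\infty)$, uniformly in $a$,*
$$\sqrt{n\kappa/\hat v_a}\,(\hat d_a-d_a)\to\mathcal N(0,1)\ \text{ in law},\qquad m\,\mathbb E(\hat d_a-d_a)^2\le\tfrac14+o(1).$$
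*If $\gamma<1$, then also $m\,\mathbb E(\hat d_a-d_a)^2\le\Gamma_{aa}(R)+o(1)$.*

### 4.2 Additional condition

A local minimax theorem requires neighbourhoods of $R_0$. Perturbing every entry by $m^{-1/2}$, its own rate of estimation, now changes the spectrum by a quantity of order one. We therefore index the neighbourhoods by a spectral law.

Let $\nu$ be a probability measure on $[C_1^{-1},C_1]$ with moments $\nu_k$ and mean $\nu_1=1$. Suppose that $C_0>C_1^2$. For $r>0$, let $\mathcal P(r)$ be the set of laws satisfying (M1), (M2) and the following condition.

**Condition (D).** $\|R-R_0\|_{\max}\le r$, and for every integer $1\le k\le1/r$ the matrix $A_k=(R_0^{-1}R)^k-\nu_kI$ satisfies $\|A_k\|_{\max}+\|A_kR_0^{-1}\|_{\max}\le r$.

This is the typical behaviour of a perturbation with spectrum $\nu$. Indeed, let $\Lambda$ be diagonal, with entries in $[C_1^{-1},C_1]$ whose empirical law tends to $\nu$. Let $U'$ be a Haar unitary matrix, and put
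$$\Xi=U'\Lambda U'^*,\qquad R_\Xi=R_0^{1/2}\Xi R_0^{1/2}.\tag{3}$$
For fixed unit vectors $u,u'$, inequality (6) below gives $u^*\Xi^ku'-p^{-1}\operatorname{tr}(\Lambda^k)\,u^*u'\prec m^{-1/2}$. Rescaling $R_\Xi$ to unit diagonal thus changes it by $o(1)$ in norm. The rescaled matrix satisfies (D) w.o.p. for each $r>0$.

### 4.3 Efficiency

Let $\mu$ be the limiting spectral law of a sample covariance matrix with population spectrum $\nu$ and dimension ratio $\gamma$. It has compact support, a mass $(1-1/\gamma)_+$ at zero, and a continuous density $\rho$ on $(0,\infty)$ (Marchenko and Pastur, 1967; Silverstein and Choi, 1995). Define
$$\mathcal L\theta(x)=\theta(x)+\gamma\int y\,\frac{\theta(x)-\theta(y)}{x-y}\,d\mu(y),\qquad \Phi=\sup_\theta\Big\{2\int\mathcal L\theta\,d\mu-\int x\theta^2\,d\mu\Big\},$$
the supremum being over real polynomials. Put $P_0=P(R_0)$ and
$$\Gamma^\star=\tfrac12(I+\Phi P_0)^{-1}.$$

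**Theorem 4.** *Let $\gamma\in(0,\infty)$. The following bounds hold uniformly in $a$.*

*(i) For every $r>0$ and every estimator $\check d$ based on the observed series,*
$$\sup_{\mathcal P(r)}m\,\mathbb E(\check d_a-d_a)^2\ge\Gamma^\star_{aa}-o(1).$$
*This remains true under the restriction $\|d-d^0\|_\infty\le m^{-1/2}\log m$, for any given $d^0$ with $\|d^0\|_\infty\le M-1/2$.*

*(ii) For every sequence $r_N\to0$,*
$$\sup_{\mathcal P(r_N)}m\,\mathbb E(\hat d_a-d_a)^2\le\Gamma^\star_{aa}+o(1).$$

When $r_N\to0$ slowly enough, the normalized minimax risk is therefore $\Gamma^\star_{aa}+o(1)$. The next result describes $\Phi$. Let $\alpha=\int x^{-1}d\nu(x)$.

**Proposition 5.** *One has $\max\{1,(1-\gamma)\alpha\}\le\Phi\le\alpha$, and $1<\Phi<\alpha$ unless $\nu$ is a point mass. For $\gamma\ne1$,*
$$\Phi=(1-\gamma)^2\int\frac{\rho(x)}x\,dx+\frac{4\pi^2\gamma^2}3\int x\rho(x)^3\,dx .$$

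On these neighbourhoods, the variances given by (1) are asymptotically the diagonal entries of $(I+\alpha P_0)^{-1}/(2m)$. They cannot be attained unless $\nu$ is a point mass. On the other hand, $\Phi>1$ shows that a dense connectivity still improves the estimation of $d$, even when $p>m$.

**Corollary 6.** *Let $\gamma<1$ and $r_N\to0$. There is $c>0$ such that, for large $N$, $\Gamma_{aa}(R)\ge\Gamma^\star_{aa}+c$ for all $a$ and all laws in $\mathcal P(r_N)$.*

## 5 Illustration

Take $R_0=I$, and let $\nu$ be the limiting spectrum of an inverse Wishart matrix with mean $I$. Each series then has squared multiple coherence $1-1/\alpha$ with the others. Appendix E shows that
$$\Phi=\alpha\,\frac{\alpha-1+\gamma}{\alpha-1+\alpha\gamma}.\tag{4}$$
The table gives $m$ times the asymptotic variance for $\alpha=10$. The entries are values of the formulas, not simulations.

| $\gamma$ | 0.1 | 0.5 | 0.9 | 2 | 10 |
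|---|---|---|---|---|---|
| Univariate Whittle | 0.250 | 0.250 | 0.250 | 0.250 | 0.250 |
| Multivariate Whittle | 0.050 | 0.087 | 0.417 | undefined | undefined |
| Minimax bound, attained by $\hat d$ | 0.050 | 0.064 | 0.077 | 0.104 | 0.182 |

Formula (1) predicts $0.045$ in every column. With twice as many series as frequencies, joint estimation still divides the univariate variance by $2.4$.

## 6 Application to connectivity tests

Let $\hat C$ and $\hat\Pi$ be the matrices $\tilde Z\tilde Z^*$ and $(\tilde Z\tilde Z^*)^{-1}$, rescaled to unit diagonal. They estimate the coherences and, up to sign, the partial coherences. Let $C$ and $\Pi$ be their analogues for the Wishart matrix $n^{-1}\sum_{k\in\mathcal K}Y_kY_k^*$.

**Proposition 7.** *One has $\|\hat C-C\|_{\max}\prec m^{-1/2-\eta}$. If $\gamma<1$, then also $\|\hat\Pi-\Pi\|_{\max}\prec m^{-1/2-\eta}$. In that case, declare an edge between $a$ and $b$ when*
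$$(1-|\hat\Pi_{ab}|^2)^{n-p+1}\le\frac{2q}{p(p-1)} .$$
*The probability of declaring any edge with $(R^{-1})_{ab}=0$ is at most $q+o(1)$.*

## Conclusion

Multivariate analysis remains beneficial when the number of series is comparable to the number of frequencies, but the Whittle criterion does not recover the full benefit. Theorem 4 gives the exact attainable precision, and Theorem 3 provides confidence intervals.

The results have limits. They concern Gaussian series whose coherence matrix has a bounded spectrum, which excludes strong common factors. Theorem 2 describes the minimizer near a consistent preliminary estimate, for the transform of Section 3.1. The lower bound is for unrestricted phases. Outside Condition (D), we prove that $\hat d$ is no worse than the two classical estimators, but not that it is optimal.

## A Proof of Proposition 1

Put $s=MI-D$ and $R(-\lambda)=\overline{R(\lambda)}$. On a possibly enlarged space,
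$$\Delta^M\mathbf X(t)=(2\pi)^{-1/2}\int_{-\pi}^\pi e^{i\lambda t}|\lambda|^s\,\Sigma R(\lambda)^{1/2}\,d\mathcal B(\lambda),$$
where $\mathcal B$ is the spectral measure of a standard Gaussian white noise in $\mathbb R^p$. Let
$$\phi_k(\lambda)=(2\pi L)^{-1/2}\sum_t\psi(t/L)e^{i(\lambda-\lambda_k)t}.$$
Since the periodization of $\psi^2$ equals one, the functions $\phi_k$ with $0<|k|\le m$ are orthonormal. Hence $Y_k=R^{1/2}\int\phi_k\,d\mathcal B$ has the required law, and
$$E_k=\int\phi_kF_k\,d\mathcal B,\qquad F_k(\lambda)=(|\lambda|/\lambda_k)^sR(\lambda)^{1/2}-R^{1/2}.$$

Summation by parts gives $|\phi_k(\lambda)|\le C_jL^{1/2}(1+\varepsilon L|\lambda-\lambda_k|)^{-j}$ for every $j$. As $\|F_k\|\le N^C$, the region $|\lambda-\lambda_k|>m^{1/8}/L$ contributes less than any power of $1/m$. In the remaining region, $0<\lambda\le2\pi m/N$ and $|\lambda/\lambda_k-1|\le m^{-3/4}$. There (M2) gives $\|F_k\|\le Cm^{-1/2-\eta}$.

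For unit vectors $u,u'$, the Gaussian variable $u^*Eu'$ therefore has variance at most
$$Cm^{-1-2\eta}\int\Big(\sum_k|u'_k||\phi_k|\Big)^2+O(m^{-10}).$$
By the Cauchy–Schwarz inequality, the integral is at most $\sup_\lambda\sum_k|\phi_k(\lambda)|\cdot\sup_k\int|\phi_k|\le C\varepsilon^{-2}$. A union bound over $1/4$-nets of the two spheres, which have $e^{O(m)}$ points, gives $\|E\|\le C\varepsilon^{-1}m^{-\eta}$ w.o.p. ∎

## B Preliminary results

From now on $Z=n^{-1/2}(Y_k)_{k\in\mathcal K}$, and $S$, $S_1$, $S_2$, $\Psi_j$, $J_j$ and $v$ are computed from $Z$. A tilde marks the versions computed from $\tilde Z$. Note that $C^K\prec1$ for every constant $C$.

### B.1 Entrywise products

The operator norm of $A\circ A'$, and the $\ell^1$ norms of its rows and columns, are at most $\|A\|\|A'\|$.

For matrices whose norms are bounded w.o.p., write $A\simeq A'$ if $\max_a\|(A-A')e_a\|\to0$ in probability. Since $\|(A\circ A')e_a\|\le\|A\|_{\max}\|A'\|$, we have $A_1\circ A_2\simeq A_1'\circ A_2'$ whenever the four norms are bounded and $\|A_i-A_i'\|_{\max}\to0$ in probability.

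Call a family of vectors *compressible* if, for each $\delta>0$, every member is within Euclidean distance $\delta$ of a vector of $\ell^1$ norm at most $C_\delta$. If $A\simeq A'$, then $(A-A')x\to0$ uniformly over such a family. The vectors $\{I+cP(R)\}^{-1}e_a$, for fixed $c\ge0$, are compressible. To see this, truncate the series $A^{-1}=t\sum_j(I-tA)^j$, with $t$ small, and use the $\ell^1$ bound on the columns of $P(R)$.

### B.2 Wishart matrices

**Lemma 8.** *W.o.p. $\|S\|\le C$. For deterministic unit vectors $u,u'$, for $k\le K$ and for $j\le2K+1$,*
$$u^*\{(QS)^k-\mathbb E(QS)^k\}u'\prec m^{-1/2},\qquad\|R^{-1}S\Theta_j-\dot\Theta_j\|_{\max}\prec m^{-1/2}.$$
*If $\gamma<1$, then $\|S^{-1}\|\le C$ w.o.p. and $\|(1-p/n)S^{-1}-R^{-1}\|_{\max}\prec m^{-1/2}$. The unit diagonal of $R$ is not needed.*

*Proof.* The norm bounds are the standard bounds on the singular values of a Gaussian matrix.

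Gaussian integration by parts reads $\mathbb E[Z_{al}F]=n^{-1}\sum_cR_{ac}\,\mathbb E[\partial F/\partial\bar Z_{cl}]$. For $F=(Z^*S^k)_{lb}$, the derivative is
$$(S^k)_{cb}+\sum_{i+i'=k-1}(Z^*S^iZ)_{ll}(S^{i'})_{cb}.$$
Summing over $l$ gives the Stein–Haff identity $\mathbb E[S\Theta]=R\,\mathbb E\dot\Theta$ for $Q=I$. Applying it to $Q^{1/2}Z$ gives it for general $Q$.

All the entries in the display of the lemma are thus centred. They are $C^K$-Lipschitz functions of $Z$ on the convex set $\{\|Z\|\le C\}$, whose complement has exponentially small probability and contributes negligibly to their means. Gaussian concentration gives both bounds.

Finally, $n\,u^*R^{-1}u/u^*S^{-1}u$ has the Gamma law with shape $n-p+1$. The last claim follows by polarization. ∎

### B.3 Conditioning on $S$

The law of $Z$ is invariant under right multiplication by unitary matrices. Given $S$, we may therefore write $Z=Z_0U$, with $Z_0$ fixed and $U$ Haar distributed on the unitary group of order $n$. We use three facts.

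First, the second moments of $UTU^*$ give, for $A$ depending only on $S$,
$$\mathbb E[S_1|S]=0,\qquad\mathbb E[S_2|S]=\kappa S,\qquad\mathbb E[S_1AS_1|S]=\frac{n\kappa}{n^2-1}\Big\{\operatorname{tr}(AS)S-\frac{SAS}n\Big\}.\tag{5}$$

Second, if $F(U)$ is real and $\ell$-Lipschitz for the Frobenius norm, then (Meckes, 2019, Theorem 5.17)
$$\mathbb P(|F-\mathbb EF|>u)\le2e^{-cnu^2/\ell^2}.\tag{6}$$

Third, for Hermitian $B$ depending only on $S$, the variable $\operatorname{tr}(BS_1)$ is conditionally centred, with variance
$$\frac{n\kappa}{n^2-1}\Big\{\operatorname{tr}\{(BS)^2\}-\frac{(\operatorname{tr}BS)^2}n\Big\}.\tag{7}$$
After standardization, its conditional law is within $16\|T\|^2/(\kappa\sqrt n)$ of $\mathcal N(0,1)$ in total variation (Meckes and Meckes, 2020, Theorem 2).

For any Hermitian $\Theta$ and $B=\frac12([x]\Theta+\Theta[x])$, we have $\operatorname{tr}(BS_1)=x^T\Psi_\Theta$ and $\operatorname{tr}\{(BS)^2\}=x^TV_\Theta x$, where
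$$V_\Theta=\tfrac12\operatorname{Re}\{(\Theta S)\circ(\Theta S)^T+(\Theta S\Theta)\circ S^T\}.\tag{8}$$

**Lemma 9.** *Let $A(U)$ and $A'(U)$ be $p\times p$ matrices whose operator norms and Frobenius Lipschitz constants are at most $\ell\prec1$. Then $\|A\circ A'-\mathbb E(A\circ A')\|\prec m^{-1/4}$.*

*Proof.* By (6), the entries of $A-\mathbb EA$ and $A'-\mathbb EA'$ are $\prec m^{-1/2}$. The rows and columns of $F=A\circ A'-\mathbb E(A\circ A')$ thus have norms $\prec m^{-1/2}$.

The coordinates of a real unit vector which exceed $m^{-1/4}$ in modulus have $\ell^1$ norm at most $m^{1/4}$. Their contribution to $x^TFy$ is therefore $\prec m^{-1/4}$. It remains to treat $x$ and $y$ in the symmetric convex body $\{\|x\|\le1,\ \|x\|_\infty\le m^{-1/4}\}$.

On this body, $x^T(A\circ A')y=\operatorname{tr}([x]A[y]A'^T)$ is $2\ell^2m^{-1/4}$-Lipschitz in $U$. The body has a $1/4$-net of at most $9^p$ points for its own norm, and the supremum of $|x^TFy|$ is at most twice the maximum over the net. Apply (6) and a union bound. ∎

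### B.4 The preliminary estimator

**Lemma 10.** *There are vectors $h$ and $g$, independent of $Z$, such that $\|h\|_\infty+\|g\|_\infty\prec m^{-1/2}$ and*
$$\|\tilde d-d-h\|_\infty+\|\tilde Z-e^{-[g]}(Z-[h]ZT)\|\prec m^{-1/2-\eta}.$$
*Moreover, $c^Th\prec1$ whenever $c$ is independent of $h$ and $\|c\|_\infty\le1$.*

*Proof.* All sums over $k$ run over $k_0\le k<2k_0$. Let $\omega_{ak}$ be proportional to $\lambda_k^{-2d_a}$ with sum one, so that $\omega_{ak}\le C/k_0$. Put $u_a=\sum_k\omega_{ak}|Y_k(a)|^2$ and $u_a'=\sum_k\omega_{ak}|Y_{2k}(a)|^2$, and define
$$h_a=\tfrac12\log_2(u_a/u_a'),\qquad e^{2g_a}=k_0^{-1}\sum_ke^{-2h_at_k}|Y_k(a)|^2.$$
These variables are independent of $Z$, and they are $\prec m^{-1/2}$ by Bernstein's inequality.

Let $h'$ and $g'$ be the same quantities with $Y+E$ in place of $Y$. By Proposition 1 they differ from $h$ and $g$ by $O_\prec(m^{-1/2-\eta})$. They satisfy exactly
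$$\tilde d-d=h',\qquad\tilde Z_{ak}=n^{-1/2}e^{-g_a'-h_a't_k}(Y_k+E_k)(a).$$
Multiplying the entries of $Z$ by $e^{-h_at_k}$ produces $\sum_j(-[h])^jZT^j/j!$. This gives the expansion of $\tilde Z$.

Finally, $h_a=(u_a-u_a')/(2\log2)+O_\prec(1/m)$. The sum $\sum_ac_a(u_a-u_a')$ is a centred Gaussian quadratic form with variance at most $C\|R\|_F^2/k_0\prec1$, so it is $\prec1$. ∎

## C Proof of Theorem 2

Up to a constant, $\mathcal R(d+z)$ equals $F(z)=\log\det Z(z)Z(z)^*$, where $Z(z)_{ak}=n^{-1/2}e^{-z_at_k}(Y_k+E_k)(a)$. The gradient and Hessian of $F$ at $z$ are functions of $Z(z)$. When $Z(z)$ is replaced by $Z$, the gradient is $-2\Psi$, with $\Psi=\operatorname{Re}\operatorname{dg}(S^{-1}S_1)$. Half the Hessian is then the quadratic form
$$\operatorname{Re}\operatorname{tr}([x]^2S_2S^{-1})+\operatorname{tr}\{[x]S^{-1}[x](S_2-S_1S^{-1}S_1)\}-\operatorname{Re}\operatorname{tr}\{([x]S_1S^{-1})^2\}.$$
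Each term has the form $\operatorname{tr}([x]A[x]A')=x^T(A\circ A'^T)x$. By (5) and Lemma 9, this Hessian equals $2\kappa\mathcal H+O_\prec(m^{-1/4})$ in operator norm, where
$$\mathcal H=I+(1-p/n)\operatorname{Re}(S^{-1}\circ S^T)-n^{-1}\mathbf 1\mathbf 1^T\succeq(1-p/n)I .$$

For $\|z\|_\infty\le2\varepsilon$, we have $\|Z(z)-Z\|\le C\varepsilon\|T\|$ w.o.p. The Hessian thus varies by $O(\varepsilon\|T\|^3)=o(1)$ on this cube, and $F$ is uniformly strongly convex there.

Put $z^\circ=\kappa^{-1}\mathcal H^{-1}\Psi$. By (6), $\|z^\circ\|_\infty\prec m^{-1/2}$. Hence $\|z^\circ\|\prec1$, and $d+z^\circ$ lies in the domain of minimization w.o.p. Proposition 1 gives $\|\nabla F(0)+2\Psi\|\prec m^{-\eta}$. On the segment from $0$ to $z^\circ$, the Hessian is $2\kappa\mathcal H+O_\prec(m^{-1/4})$. It follows that $\|\nabla F(z^\circ)\|\prec m^{-\eta}$, and strong convexity yields
$$\|\hat d^W-d-z^\circ\|\prec m^{-\eta}.\tag{9}$$

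Lemma 8 gives
$$\mathcal H\simeq I+P(R),\qquad V_{S^{-1}}-n^{-1}\mathbf 1\mathbf 1^T\simeq\tfrac12\Big\{I+\frac{P(R)}{1-\gamma}\Big\}.\tag{10}$$
By compressibility, $\mathcal H^{-1}e_a-\{I+P(R)\}^{-1}e_a\to0$. Applying (7) with $x=\mathcal H^{-1}e_a$ shows that $\sqrt m\,z_a^\circ$ has conditional variance $\Gamma_{aa}(R)+o_{\mathbb P}(1)$, bounded w.o.p., and is asymptotically normal.

The estimator is bounded, so the exceptional events do not affect its risk. Outside them, (9) shows that $m$ times the mean squared remainders sum to at most $m^{1-\eta}$. This gives the risk formula. At most $m^{1-\eta/2}$ of these terms exceed $m^{-\eta/2}$, which gives the limit law for the other coordinates. ∎

## D Proofs of Theorem 3 and Proposition 7

### D.1 Linearization

We first show that
$$\|\tilde\Psi_j-\Psi_j+\kappa J_jh\|_\infty\prec m^{-1/2-\eta}.\tag{11}$$
Write $\Theta^{(i)}=(QS)^iQ$, and let $\Theta_j=\Theta^{(k)}$. By Lemma 10, up to the stated error, $\tilde\Psi_j-\Psi_j$ is the real part of the diagonal of
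$$\Theta^{(k)}\delta S_1+\sum_{i+i'=k-1}\Theta^{(i)}\,\delta S\,\Theta^{(i')}S_1,$$
where
$$\delta S=-[h]S_1-S_1[h]-[g]S-S[g],\qquad\delta S_1=-[h]S_2-S_2[h]-[g]S_1-S_1[g].$$

Given $(S,h,g)$, each diagonal entry has Lipschitz constant $\prec m^{-1/2}$ in $U$. By (6), it equals its conditional mean up to $O_\prec(1/m)$. By (5), the terms containing $g$ have mean zero. Up to $O_\prec(1/m)$, the other terms have mean
$$-\kappa\Theta^{(k)}S[h]-\kappa\dot\Theta^{(k)}[h]S-\kappa\sum_{i+i'=k-1}\frac{\operatorname{tr}([h]\Theta^{(i')}S)}n\,\Theta^{(i)}S .$$
The sum is $\prec1/m$ by the last claim of Lemma 10. The first two terms give $-\kappa J_jh$, which proves (11).

### D.2 Stability of the weights

Let $w$ solve (2) for the matrix $Z$, and put $v_a=v(w)$. Both depend only on $S$. Comparison with the zero vector gives
$$v_a\le S_{aa}^2/4,\qquad\|w\|_1+\|\hat w\|_1\le C/\varepsilon\quad\text{w.o.p.}\tag{12}$$

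The quadratic functions $v$ and $\tilde v$ have linear and quadratic parts of norm $\prec1$. These parts differ by $O_\prec(m^{-1/2})$, because $\|\tilde S-S\|\prec m^{-1/2}$. The objective is $2\varepsilon$-strongly convex, so $\|\hat w-w\|\prec m^{-1/2}$.

At each nonzero coordinate of $w$, the optimality condition forces the partial derivative of $v$ to have modulus at least $\varepsilon$. The support of $w$ therefore has size at most $\|\nabla v(w)\|^2/\varepsilon^2\prec1$. The same holds for $\hat w$. Consequently,
$$\|\hat w-w\|_1+\|\hat w_0-w_0\|_1+|\hat v_a-v_a|\prec m^{-1/2},\qquad\|w_0\|_1\prec1,$$
where the bounds on $w_0$ use the $\ell^1$ bound of Section B.1.

### D.3 Asymptotic normality

Since $J_0=2I\circ S=2I+O_\prec(m^{-1/2})$, we have $\|\sum_{j\ge0}J_jw_j-e_a\|_1\prec m^{-1/2}$. Also $\|\tilde\Psi_j\|_\infty\prec m^{-1/2}$, by (6) and (11). The preliminary error therefore cancels:
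$$\hat d_a-d_a=\kappa^{-1}\operatorname{tr}\{B(w)S_1\}+O_\prec(m^{-1/2-\eta}).\tag{13}$$

To bound $v_a$ from below, let $B^\circ=\frac12(e_ae_a^TR^{-1}+R^{-1}e_ae_a^T)$. Lemma 8, which includes $\|R^{-1}S-I\|_{\max}\prec m^{-1/2}$, gives
$$\operatorname{tr}\{B(w)SB^\circ S\}=\operatorname{Re}\{R^{-1}SB(w)S\}_{aa}=\tfrac12\sum_{j\ge0}(J_jw_j)_a+O_\prec(m^{-1/2})=\tfrac12+O_\prec(m^{-1/2}).$$
Since $\operatorname{tr}\{(B^\circ S)^2\}\le C$, the Cauchy–Schwarz inequality gives $v_a\ge c>0$ w.o.p.

As $\operatorname{tr}\{B(w)S\}\prec1$, formula (7) shows that the main term of (13) has conditional variance $(1+o(1))v_a/(n\kappa)$. The normal approximation following (7) proves the limit law. Since $\hat d_a$ is bounded, we also obtain
$$m\,\mathbb E(\hat d_a-d_a)^2\le\mathbb E\min(v_a,1)+o(1).\tag{14}$$
Together with (12), this gives the bound $1/4$.

### D.4 Comparison of variances

Fix a polynomial $\theta$, and let $\Theta=\theta(QS)Q=\sum_jc_j\Theta_j$. For $x$ with bounded $\ell^1$ norm, use the weights $w'_j=c_jx$, $j\ge1$, as a competitor in (2). Their penalty is $O(\varepsilon)$, and
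$$B(w')=\tfrac12([x]\Theta+\Theta[x])+\tfrac12\big[e_a-J_\Theta x+c_0(J_0-2I)x\big].$$
The triangle inequality for $B\mapsto\|S^{1/2}BS^{1/2}\|_F$ gives
$$\sqrt{v_a}\le\sqrt{x^TV_\Theta x}+C\|e_a-J_\Theta x\|+o_{\mathbb P}(1),\tag{15}$$
where $C$ does not depend on $\theta$. By approximation, (15) holds for compressible $x$.

Let $\gamma<1$ and $Q=I$. Then $\dot\Theta=(\mathcal L_n\theta)(S)$, where $\mathcal L_n$ is $\mathcal L$ with $\gamma$ and $\mu$ replaced by $p/n$ and the spectral law of $S$. This operator maps $1/y$ to $(1-p/n)/y$. Choose $\theta$ close to $1/y$ in $C^1$ norm, on a fixed interval which contains the spectrum of $S$ w.o.p. Then $J_\Theta$ and $V_\Theta$ are arbitrarily close in norm to $\mathcal H+n^{-1}\mathbf 1\mathbf 1^T$ and $V_{S^{-1}}$.

Take $x=\{I+P(R)\}^{-1}e_a$ in (15), and use (10) and $n^{-1}\mathbf 1\mathbf 1^T\simeq0$. This gives $v_a\le\Gamma_{aa}(R)+o_{\mathbb P}(1)$, and (14) completes the proof of Theorem 3. ∎

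### D.5 Proof of Proposition 7

Rescaling to unit diagonal removes the factor $e^{-[g]}$ of Lemma 10. Up to $O_\prec(m^{-1/2-\eta})$, the remaining perturbations of $S$ and $S^{-1}$ are $-A$ and $S^{-1}AS^{-1}$, with $A=[h]S_1+S_1[h]$. Their entries are $\prec1/m$ by (5) and (6). This proves both approximations.

When $(R^{-1})_{ab}=0$, we have $\mathbb P(|\Pi_{ab}|^2>u)=(1-u)^{n-p+1}$ (Goodman, 1963). The threshold for $|\hat\Pi_{ab}|$ is of order $\sqrt{\log m/m}$. Shifting it by $m^{-1/2-\eta/2}$ multiplies this tail probability by $1+o(1)$. A union bound concludes. ∎

## E The constant $\Phi$

In this appendix $\Xi$ is as in (3), and the columns of $Z$ have covariance $\Xi/n$ given $\Xi$. Let $\tau=p^{-1}\operatorname{tr}$ and $\bar\Theta=\mathbb E[\Xi^{-1}|S]$.

**Lemma 11.** *There is a bounded function $\theta_\star$ such that $\int\mathcal L\theta\,d\mu=\int x\theta\theta_\star\,d\mu$ for all polynomials $\theta$. It satisfies $\int x\theta_\star\,d\mu=1$ and $\int x\theta_\star^2\,d\mu=\Phi$. Moreover, $\tau(\bar\Theta S)\to1$ and $\tau(\bar\Theta S\bar\Theta)\to\Phi$ in probability.*

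*Proof.* By Lemma 8, $\tau\{\Xi^{-1}S\theta(S)\}\to\int\mathcal L\theta\,d\mu$ in probability. The convergence holds in $L^1$, since $\|S\|$ has bounded moments. Conditioning on $S$ gives
$$\tau\{\bar\Theta S\theta(S)\}\to\int\mathcal L\theta\,d\mu .\tag{16}$$

The function $F(S)=\log\mathbb E_\Xi\exp\{-n\operatorname{tr}(\Xi^{-1}S)\}$ is convex and unitarily invariant, and $\bar\Theta=-\nabla F(S)/n$. When $S$ is diagonal, invariance makes $\bar\Theta$ diagonal, with equal entries where those of $S$ are equal. Let $S'$ be obtained by exchanging the entries $i$ and $j$ of $S$. Monotonicity of $\nabla F$ between $S$ and $S'$ gives
$$(\bar\Theta_{ii}-\bar\Theta_{jj})(S_{ii}-S_{jj})\le0 .$$
Thus $\bar\Theta=\vartheta_N(S)$ for a random nonincreasing function $\vartheta_N$ with values in $[C_1^{-1},C_1]$.

Every subsequence has a further subsequence along which, almost surely, $\|S\|$ is bounded, the spectral law tends to $\mu$, and (16) holds for all monomials. By Helly's theorem, we may then extract a pointwise limit $\vartheta$ of $\vartheta_N$. The measure $x\,d\mu$ has no atoms and the functions are monotone, so
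$$\tau\{\bar\Theta S\theta(S)\}\to\int x\vartheta\theta\,d\mu,\qquad\tau(\bar\Theta S\bar\Theta)\to\int x\vartheta^2\,d\mu .$$
Polynomials are dense in $L^2(x\,d\mu)$. Hence (16) identifies $\vartheta$ with a unique deterministic element $\theta_\star$ of this space. The supremum defining $\Phi$ is then $\int x\theta_\star^2\,d\mu$, and $\theta=1$ gives $\int x\theta_\star\,d\mu=1$. ∎

*Proof of Proposition 5.* The choice $\theta=1$ gives $\Phi\ge1$. Since $\int x^2d\mu=\nu_2+\gamma$, the derivative of the objective along $\theta=1+sx$ at $s=0$ is $2(1-\nu_2)$. Hence $\Phi>1$ unless $\nu$ is a point mass. For $\gamma<1$, Lemma 8 gives $\int x^{-1}d\mu=\alpha/(1-\gamma)$. Approximating $\theta=(1-\gamma)/x$ then gives $\Phi\ge(1-\gamma)\alpha$.

Let $A=\Xi^{-1}-\bar\Theta$. By orthogonality, $\mathbb E\,\tau(ASA)\to\alpha-\Phi$, so $\Phi\le\alpha$. Since $\bar\Theta$ commutes with $S$,
$$p^{-1}\|\Xi^{-1}S-S\Xi^{-1}\|_F^2\le4\|S\|\,\tau(ASA).$$
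The identity $\mathbb E[SBS|\Xi]=\Xi B\Xi+n^{-1}\operatorname{tr}(B\Xi)\,\Xi$ shows that the mean of the left side tends to $2\gamma(\alpha-1)$. Thus $\Phi<\alpha$ when $\alpha>1$, that is, when $\nu$ is not a point mass.

For $\gamma\ne1$, the support of $\rho$ is bounded away from zero. Let $H(x)=\mathrm{p.v.}\int\rho(y)(x-y)^{-1}dy$. Symmetrizing the double integral in $\int\mathcal L\theta\,d\mu$, and adding the contribution of the atom when $\gamma>1$, gives
$$x\theta_\star(x)=|1-\gamma|+2\gamma xH(x).$$
By antisymmetry, $\int\rho H=0$. The function $x(H-i\pi\rho)^3$ is the boundary value of a function in the Hardy space $H^1$ of the upper half-plane, so its integral vanishes. Taking imaginary parts gives $\int x\rho H^2=\frac{\pi^2}3\int x\rho^3$. Expanding $\int x\theta_\star^2\rho$ yields the formula. ∎

*Proof of (4).* Let $(k-p)\Xi^{-1}$ be standard complex Wishart with $k$ degrees of freedom, where $k/(k-p)\to\alpha$. By conjugacy, $\bar\Theta=(k+n)\{(k-p)I+nS\}^{-1}$. The argument for (16) applies to this prior and gives
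$$\theta_\star(x)=\frac{1+\gamma+c}{x+c},\qquad c=\frac\gamma{\alpha-1}.$$
From $\int x\theta_\star\,d\mu=1$ we get $\int\theta_\star\,d\mu=\alpha$ and $\mathcal L\theta_\star=\theta_\star(1+c)/(1+\gamma+c)$. Then $\Phi=\int\mathcal L\theta_\star\,d\mu$ is (4). ∎

## F Proofs of Theorem 4 and Corollary 6

Throughout, $Q=R_0^{-1}$ and $x=(I+\Phi P_0)^{-1}e_a$. This vector is compressible, and $x_a=2\Gamma^\star_{aa}$ is bounded away from zero.

### F.1 Upper bound

Consider laws in $\mathcal P(r_N)$. By (D), the spectral law of $QR$ tends to $\nu$, so that of $QS$ tends to $\mu$. For fixed $k$, Wick's formula expresses $\mathbb E(QS)^k$ as a polynomial in $QR$ with bounded coefficients. By (D) and Lemma 8, there are therefore scalars $c_{k,N}$ such that
$$\|(QS)^k-c_{k,N}I\|_{\max}+\|(QS)^kQ-c_{k,N}Q\|_{\max}+\|S-R_0\|_{\max}\to0$$
in probability. Taking traces shows that $c_{k,N}\to\int y^k\,d\mu$. For $\Theta=\theta(QS)Q$, it follows that
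$$J_\Theta\simeq\Big(\int y\theta\,d\mu\Big)I+\Big(\int\mathcal L\theta\,d\mu\Big)P_0,\qquad 2V_\Theta\simeq\Big(\int y\theta\,d\mu\Big)^2I+\Big(\int y\theta^2\,d\mu\Big)P_0 .$$
As $\theta\to\theta_\star$ in $L^2(y\,d\mu)$, both right sides tend to $I+\Phi P_0$, by Lemma 11. Thus (15) gives $v_a\le x_a/2+o_{\mathbb P}(1)$, and (14) proves (ii).

### F.2 Lower bound

**Step 1: a quadrature formula.** Put $b=2\pi m/N$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,b]$ and to $0$ beyond $(1+\varepsilon)b$, obtained by rescaling a fixed step. Fix $A=4M+5$. We construct nodes $\omega_k>0$ and weights $c_k\ge0$ such that
$$\sup_{|u|\le N,\ 0\le s\le4M}\Big|\int_0^\pi e^{i\lambda u}\lambda^s\chi(\lambda)\,d\lambda-\sum_kc_ke^{i\omega_ku}\omega_k^s\Big|=O(N^{-A}).\tag{17}$$
Split $\chi$ into nonnegative parts $\chi_0+\chi_1$. Take $\chi_0$ supported in $[0,2\sqrt m/N]$, and $\chi_1$ vanishing on $[0,\sqrt m/N]$ with $|\chi_1^{(j)}|\le C_j(N/\sqrt m)^j$.

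For $\chi_1$, use the Riemann sum with nodes $2\pi k/N'$, where $N'=(1+\varepsilon)N$ and $1\le k\le(1+\varepsilon)^2m$. By Poisson summation, the error is the sum of the Fourier transforms of $\lambda^s\chi_1$ at the points $u+lN'$, $l\ne0$. Since $|u+lN'|\ge\varepsilon|l|N$, it is $O((\varepsilon\sqrt m)^{-j})$ for every $j$.

For $\chi_0$, discard $[0,N^{-A}]$. Cover the rest of the support by $O(\sqrt m)$ consecutive intervals $[y,y+\ell_y/8]$, where $\ell_y=\min(y,1/N)$. The function $e^{i\lambda u}\lambda^s$ is analytic and uniformly bounded in the disc $|\lambda-y|\le\ell_y/2$. On the interval it is thus within $C4^{-j}$ of a polynomial of degree $j$. Gauss quadrature for the weight $\chi_0$, with $\lceil A\log N\rceil$ nodes in each interval, completes (17).

The second part uses $O(\sqrt m\log N)$ nodes, whose logarithms are $O(\log N)$. In the rest of this proof, $n$, $\bar\lambda$, $t_k$ and $\kappa$ are defined from all the nodes $\omega_k$. We still have $n/m\to1$, $\sum_kt_k=0$ and $\kappa\to1$.

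**Step 2: reduction to independent vectors.** Let $d=d^0+h$, where the $h_b$ are independent, with density proportional to $\cos^2(\pi h_b/2\delta)$ on $[-\delta,\delta]$ and $\delta=m^{-1/2}\log m$. Draw $R_\Xi$ independently from (3). With $s^0=MI-[d^0]$, consider the spectral density
$$2\pi f(\lambda)=\chi(\lambda)\,\lambda^{s^0}(\bar\lambda/\lambda)^{[h]}R_\Xi(\bar\lambda/\lambda)^{[h]}\lambda^{s^0}+\{1-\chi(\lambda)\}\lambda^{2s^0},$$
and set the initial values of $\mathbf X$ to zero. Take $\Sigma=\bar\lambda^{[h]}(I\circ R_\Xi)^{1/2}$. Then $R(\lambda)$ is constant on $(0,b]$, and $(\lambda/\bar\lambda)^{[h]}\to I$ uniformly on $[b,\pi]$. By Section 4.2, the law belongs to $\mathcal P(r)$ w.o.p.

The process is the sum of two independent processes, and the law of the second does not depend on $(h,\Xi)$. Replace the first by
$$\operatorname{Re}\sum_k(2c_k/\pi)^{1/2}e^{i\omega_kt}\omega_k^{s^0}e^{t_k[h]}Y_k,$$
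where the $Y_k$ are independent circular Gaussian vectors with covariance $R_\Xi$. By (17), each entry of the $Np\times Np$ covariance matrix changes by $O(N^{-A})$.

The smallest eigenvalue of the original covariance matrix is at least $cN^{-4M}$. Indeed, $f(\lambda)\succeq cN^{-4M}I$ for $|\lambda|\ge1/N$, and a trigonometric polynomial with $N$ terms has at most a fraction $1/\pi$ of its squared norm on $[-1/N,1/N]$. The two Gaussian laws are thus within $O(Np\,N^{4M-A})=O(N^{-3})$ in total variation.

We may project any estimator onto the support of the prior, so that the normalized loss is at most $4\log^2m$. The approximation error and the exceptional values of $\Xi$ are then negligible. It suffices to bound the Bayes risk when the vectors $e^{t_k[h]}Y_k$ are observed.

**Step 3: the information.** Let $q_h$ be the density of these observations after integrating out $\Xi$. Since $\sum_kt_k=0$, the map from the observations to $(Y_k)$ has Jacobian one. The score in direction $x$ is therefore
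$$x^T\nabla_h\log q_h=2n\,x^T\Psi_\Theta,\qquad\Theta=\mathbb E[R_\Xi^{-1}|S],$$
where $S$ and $S_1$ are computed from $Z=n^{-1/2}(Y_k)$. By (7) and (8), its second moment is at most $4m(1+o(1))\,\mathbb E\,x^TV_\Theta x$.

Put $S'=Q^{1/2}SQ^{1/2}$. Then $\Theta=Q^{1/2}\bar\Theta Q^{1/2}$, where $\bar\Theta$ is the matrix of Lemma 11 for $S'$. The pair $(S',\bar\Theta)$ is invariant in law under unitary conjugation. Lemma 11 and (6) therefore give
$$\|\Theta S-I\|_{\max}+\|\Theta S\Theta-\Phi Q\|_{\max}+\|S-R_0\|_{\max}\to0$$
in probability. Hence $2V_\Theta\simeq I+\Phi P_0$. The norm of $V_\Theta$ has bounded moments, so the information in direction $x$ is at most $2mx_a+o(m)$.

The prior density $\varpi$ of $h$ has information $\pi^2\|x\|^2/\delta^2=o(m)$ in direction $x$. Integration by parts gives
$$\mathbb E\big[(\check d_a-d_a)\,x^T\nabla_h\log(q_h\varpi)\big]=x_a .$$
The Cauchy–Schwarz inequality, as in the van Trees bound (Gill and Levit, 1995), yields
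$$m\,\mathbb E(\check d_a-d_a)^2\ge\frac{x_a^2}{2x_a+o(1)}=\Gamma^\star_{aa}-o(1).$$
This proves (i). ∎

### F.3 Proof of Corollary 6

Write $R^{-1}=(QR)^{-1}Q$ and approximate the inverse by polynomials. Condition (D) gives $\|R^{-1}-\alpha Q\|_{\max}\to0$, so $P(R)\simeq\alpha P_0$. By compressibility,
$$\Gamma_{aa}(R)=\tfrac12\Big\{(I+\alpha P_0)^{-2}\Big(I+\frac{\alpha P_0}{1-\gamma}\Big)\Big\}_{aa}+o(1).$$
The eigenvalues $y$ of $P_0$ lie in a fixed compact subset of $(0,\infty)$. Since $\Phi\ge(1-\gamma)\alpha$,
$$(1+\Phi y)\Big(1+\frac{\alpha y}{1-\gamma}\Big)-(1+\alpha y)^2\ge\frac{\alpha\gamma^2y}{1-\gamma}>0 .$$
The result follows by functional calculus. ∎
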